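\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SLE}{\operatorname{SLE}}
\title{Bipolar orientations with arbitrary face degrees and SLE$_{12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions on the face degrees of a random bipolar-oriented planar map for it to converge, in the peanosphere topology, to the $\sqrt{4/3}$-Liouville quantum gravity sphere decorated by $\SLE_{12}$. For prescribed degrees $k_1,k_2,\dots$, the condition is that the largest degree be $o\big((\sum k_i(k_i-2))^{1/2}\big)$. For arbitrary face weights, it is that the weights be critical and that the face degree lie in the domain of attraction of the normal law. In particular a second moment suffices, which answers a question of Kenyon, Miller, Sheffield and Wilson. In all these cases the four trees of the orientation converge jointly. The proofs rest on a closed formula for the number of bipolar-oriented maps with given face degrees.
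\end{abstract}

\section{Introduction}

\subsection{Planar maps and face degrees}

The enumeration of planar maps with given face degrees goes back to Tutte's formula for slicings \cite{Tut}. On the probabilistic side, one expects the scaling limit of a random map to be insensitive to its face degrees as long as no face is too large. For undecorated bipartite maps with a prescribed degree sequence, results of this kind were proved by Marzouk \cite{Mar}, following work of Broutin and Marckert on trees \cite{BrM}. In this paper we find the exact meaning of ``too large'' for maps that carry a bipolar orientation.

\subsection{Bipolar orientations}

A \emph{bipolar-oriented map} is a planar map with an acyclic orientation that has one source (the south pole) and one sink (the north pole), both on the outer face. The west-most outgoing edges form the \emph{NW tree}, and the east-most incoming edges form the \emph{SE tree}. The NE and SW trees are defined likewise. Kenyon, Miller, Sheffield and Wilson \cite{KMSW} encode the map by the heights in the SE and NW trees, which form a lattice path in the quadrant.

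Their universality theorem \cite[Theorem~6]{KMSW} concerns maps with fixed boundary lengths in which each inner face of degree $k$ has weight $a_k$. It gives convergence of the path to a Brownian excursion, provided that some $\lambda>0$ satisfies
\begin{equation}\label{crit}
\sum_{k\ge2}\binom{k-1}{2}a_k\lambda^k=1
\end{equation}
and that $\sum k^4a_k\lambda^k<\infty$. The last condition says that the steps have a third moment. It comes from the general theory of walks in cones \cite{DW,DuW}, and the same moment is required in the later version of that theory \cite{DW2}. Remark~1 of \cite{KMSW} asks whether $\sum k^3a_k\lambda^k<\infty$ is enough.

Since then, Bousquet-M\'elou, Fusy and Raschel \cite{BFR} have found the generating function of these maps, with asymptotics for bounded degrees. Kavvadias and Miller \cite{KM} obtained stable limits for infinite-volume maps with certain power-law weights. Annular maps with bounded degrees are treated in \cite{DHTY}.

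We show that the answer to the question is yes, and we determine all weight sequences for which the limit is a Brownian excursion (Theorem~\ref{weights}). They are those which satisfy \eqref{crit} and for which $\sum_{k\le x}k^3a_k\lambda^k$ is slowly varying. This is deduced from a necessary and sufficient condition for maps with prescribed degrees (Theorem~\ref{main}), which also covers $k$-angulations with $k\to\infty$ and growing boundaries. In place of the general theory of cones we use an involution from \cite{BFR} and an exact enumeration (Theorem~\ref{count}).

\subsection{SLE and LQG}

Let $\cE$ be the Brownian excursion of duration one in the quadrant, from the origin to the origin, whose coordinates have variance $1$ and correlation $-1/2$ per unit time. By \cite{DMS,MS,GHMS}, $\cE$ encodes a $\sqrt{4/3}$-Liouville quantum gravity (LQG) sphere decorated by an independent space-filling $\SLE_{12}$. Convergence to this surface in the \emph{peanosphere topology} means that the rescaled lattice path converges in law to $\cE$ in the uniform norm. Nothing more about SLE or LQG is needed below.

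Conjecture~1 of \cite{KMSW} predicts that the NW/SE and NE/SW paths converge jointly. Versions of it, with the second pair of trees drawn on the dual map, were proved by Gwynne, Holden and Sun for the infinite triangulation \cite{GHS}, and by Borga and Maazoun for uniform finite maps \cite{BM}. We prove joint convergence whenever the first path has a Brownian limit (Theorem~\ref{four}). As in \cite{BM}, the limit is described by a stochastic differential equation. For the relation between that equation and a pair of $\SLE_{12}$ curves, see \cite{GHS,Bor}.

\subsection{Outline}

Section~\ref{sec:paths} contains the enumeration and some random walk estimates. Section~\ref{sec:limit} treats prescribed degrees, Section~\ref{sec:weights} treats weights, and Section~\ref{sec:four} treats the four trees. The letters $c,C$ denote positive constants which may change from line to line.

\section{Lattice paths with prescribed steps}\label{sec:paths}

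\subsection{From face degrees to random walks}

Our walks $S_t=(X_t,Y_t)$ have \emph{edge steps} $(1,-1)$ and \emph{face steps} $(-i,j)$ with $i,j\ge0$. By \cite[Theorem~2]{KMSW}, the $n$-step walks in $\Z_{\ge0}^2$ from $(0,p)$ to $(q,0)$ are in bijection with the bipolar-oriented maps that have $n+1$ edges, with $p+1$ on the west boundary and $q+1$ on the east boundary. The edges are ordered $e_0,\dots,e_n$ along the interface between the SE and NW trees. Then $X_t$ is the SE-height of the bottom of $e_t$, and $Y_t$ is the NW-height of its top. A step $(-i,j)$ corresponds to an inner face of degree $i+j+2$.

The \emph{type} of a step is its increment of $Y-X$. It is $-2$ for an edge step and $k-2$ for a face of degree $k$. For a list of types $A=(d_1,\dots,d_m)$ put
\[
N(A)=\#\{i:d_i=-2\},\qquad D(A)=\sum d_i,\qquad \sigma(A)^2=\sum d_i(d_i+2),
\]
and $\Delta(A)=\max(p+q,d_1,\dots,d_m)$. Note that $\sum d_i^2=\sigma(A)^2-2D(A)$. We interpret $\Delta/\sigma$ as $\infty$ if $\sigma=0$. We call $A$ \emph{complete} if $D(A)=-p-q$. The list of a map is complete. For it, $N+2$ is the number of vertices, $\Delta+2$ is the largest degree of a face (the outer one included), and
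\[
\sigma^2=\sum_{\text{inner faces }f}\deg f\,(\deg f-2).
\]

The \emph{free walk on $A$} uses the types of $A$ in uniformly random order, and for each type $d\ge0$ chooses one of the $d+1$ possible steps uniformly and independently. We write $D_t$ and $W_t$ for the increments of $Y-X$ and $Y+X$ between times $0$ and $t$. Given the order of the types, the steps of $W$ are independent and centered, with variances $d(d+2)/3$.

For complete $A$, let $Q$ be the event that the free walk from $(0,p)$ stays in the quadrant and ends at $(q,0)$, and let $T(A)=\PP(Q)$. Given $Q$, the walk encodes a uniform map with the prescribed degrees.

We use two symmetries. The \emph{signature} of an $m$-step walk in $\Z^2$ is
\[
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(X_0-\min X,\ Y_0-\min Y,\ X_m-\min X,\ Y_m-\min Y).
\]
The \emph{half-turn} reverses the order of the steps and replaces $(-i,j)$ by $(-j,i)$. It reverses the signature and rotates the map by $180^\circ$. The second symmetry is due to Bousquet-M\'elou, Fusy and Raschel \cite[Section~2]{BFR}, and we call it the \emph{flip}. It is an involution on walks up to translation, which preserves the multiset of types, exchanges $\alpha_1$ and $\alpha_4$, and fixes $\alpha_2$ and $\alpha_3$. Unconstrained walks encode the marked maps of \cite[Theorem~1]{KMSW}, and on these the composition of the flip and the half-turn is the east--west reflection, with the orientations of all non-missing edges kept.

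\begin{lemma}\label{stay}
The free walk on a list $A$ of length $m$, started at $(0,p)$, stays in the quadrant with probability
\[
H_p(A)=\frac1{N(A)+1}\sum_{k=0}^p(k+1)\,\PP(Y_m-Y_0=-k).
\]
\end{lemma}

\begin{proof}
The walk stays in the quadrant if and only if $\alpha_1=0$ and $\alpha_2\le p$. Equivalently, for the flipped walk $Y$ ends at its minimum, at some depth $k\le p$. Appending an edge step gives a walk that first reaches depth $k+1$ at its last step. By the cycle lemma, the free walk on $A\cup\{-2\}$ does this with probability $\frac{k+1}{m+1}\PP(Y_m-Y_0=-k)$. Now divide by $\frac{N(A)+1}{m+1}$, the probability that its last step is an edge step.
\end{proof}

\subsection{Enumeration}

Given the face degrees, form the tensor product of irreducible representations of $SU(2)$ with one factor of dimension $k-1$ for each inner face of degree $k$. Let $M_s$ be the multiplicity in it of the irreducible representation of dimension $s+1$. In terms of the free walk,
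\[
M_s=\mu_s\prod_f(\deg f-1),\qquad\text{where}\quad \mu_s=\PP(W_n=s)-\PP(W_n=s+2).
\]

\begin{theorem}\label{count}
Let $A$ be a complete list of length $n$ with $n_d$ entries equal to $d$ for each $d\ge0$, and let $N=N(A)$. The number of bipolar-oriented maps with these face degrees and boundary lengths $p+1$ and $q+1$ is
\[
\frac{n!}{(N+2)!\,\prod_{d\ge0} n_d!}\sum_{k=0}^{\min(p,q)}(k+1)(p+q+2-k)\,M_{p+q-2k}.
\]
Equivalently,
\begin{equation}\label{T}
T(A)=\frac1{(N+1)(N+2)}\sum_{k=0}^{\min(p,q)}(k+1)(p+q+2-k)\,\mu_{p+q-2k}.
\end{equation}
\end{theorem}

\begin{remark}
Take $p=q=0$. For $2m$ triangles $M_0$ is a Catalan number, and we recover Tutte's count $2(3m)!/(m!(m+1)!(m+2)!)$. For $2,3,4$ quadrangles we get $1,2,14$, in agreement with the recurrence in \cite{BFR}. That paper expresses the generating function as a constant term, and the recursion below adapts its bijective argument to fixed degrees.
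\end{remark}

\begin{proof}[Proof of Theorem~\ref{count}]
By the half-turn we may assume $p\le q$. Label the faces, let $\mathbf r=(r_1,\dots,r_f)$ be their types, and let $R=\sum r_i=2N-p-q$. Put $P_r=1+v+\dots+v^r$ and $P=\prod_iP_{r_i}=\sum_y\pi_yv^y$. By Lemma~\ref{stay}, the number of labelled quadrant walks from $(0,p)$ with these faces, $N'$ edge steps and any endpoint is
\[
\cH(\mathbf r,N')=\frac{(f+N')!}{(N'+1)!}\sum_{k=0}^p(k+1)\pi_{N'-k}.
\]
Let $F$ be the number of those with $N'=N$ that end at $(q,0)$.

Remove the last step of a walk counted by $\cH(\mathbf r,N+1)$. If it is an edge step, we get any of the walks counted by $\cH(\mathbf r,N)$ that do not end at $(q,0)$. If it is face $i$, we get a walk ending on the line $X-Y=q+2+r_i$, from which all $r_i+1$ steps of type $r_i$ are allowed. Hence
\[
F=\cH(\mathbf r,N)+\sum_i(r_i+1)\cH(\mathbf r\setminus r_i,N+1)-\cH(\mathbf r,N+1).
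\]
With $y=N-k$, the coefficient of $(k+1)\,n!/(N+2)!$ on the right is
\begin{equation}\label{coef}
(N+2)\pi_y+[v^{y+1}]\sum_i(r_i+1)\frac{P}{P_{r_i}}-(n+1)\pi_{y+1}.
\end{equation}
Differentiating $(1-v)P_r=1-v^{r+1}$ gives $r+1=vP_r+(r+1)(1-v)P_r-v(1-v)P_r'$. So
\[
\sum_i(r_i+1)\frac{P}{P_{r_i}}=fvP+(R+f)(1-v)P-v(1-v)P',
\]
and the middle term of \eqref{coef} is $(y-R)\pi_y+(R+f-y-1)\pi_{y+1}$. Since $n=N+f$, \eqref{coef} equals
\[
(N+2+y-R)(\pi_y-\pi_{y+1})=(p+q+2-k)M_{p+q-2k}.
\]
Dividing $F$ by $\prod n_d!$ gives the number of maps. Dividing it by the number $\frac{n!}{N!}\prod(r_i+1)$ of labelled free walks gives \eqref{T}.
\end{proof}

\subsection{Local estimates}

Let $\phi$ be the centered normal density of variance $1/3$.

\begin{lemma}\label{local}
Consider the free walk on a list of length $m$, and let $w\equiv D\bmod2$.
\begin{enumerate}
\item[(a)] $\PP(W_m=w)\le C/(1+\sigma+|w|)$ for a universal $C$.
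\item[(b)] As $\max d_i/\sigma\to0$, we have $\sigma\,\PP(W_m=w)-2\phi(w/\sigma)\to0$ uniformly in $w$.
\item[(c)] For complete lists, as $\Delta/\sigma\to0$,
\[
T(A)\sim3\sqrt{6/\pi}\;\frac{(p+1)(p+2)(q+1)(q+2)}{N^2\sigma^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A step of $W$ of type $d$ has characteristic function $\chi_d(\theta)=\frac{\sin(d+1)\theta}{(d+1)\sin\theta}$. So, for $s\equiv D\bmod 2$,
\begin{equation}\label{fourier}
\PP(W_m=w)=\frac2\pi\int_0^{\pi/2}\!\!\cos w\theta\prod\chi_{d_i}\,d\theta,\qquad
\mu_s=\frac4\pi\int_0^{\pi/2}\!\!\sin\theta\,\sin(s+1)\theta\prod\chi_{d_i}\,d\theta.
\end{equation}
On $[0,\pi/2]$ we have
\begin{equation}\label{chi}
\chi_d(\theta)^2\le\big(1+c\,d(d+2)\theta^2\big)^{-1}.
\end{equation}
When $(d+1)\theta\ge\pi$ this follows from $\sin\theta\ge2\theta/\pi$. Otherwise $\chi_d\ge0$, and we apply $1-\cos x\ge2x^2/\pi^2$, valid for $|x|\le\pi$, to each cosine of which $\chi_d$ is the average.

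If every $d_i(d_i+2)$ is at most $\sigma^2/4$, then concavity of the logarithm gives $\prod|\chi_{d_i}|\le(1+c\sigma^2\theta^2/4)^{-2}$, so $\PP(W_m=w)\le C/\sigma$. Otherwise $\PP(W_m=w)\le1/(\max d_i+1)\le2/\sigma$. Also $W_m$ is symmetric and unimodal, being a sum of such variables, so $\PP(W_m=w)\le1/(1+|w|)$. This proves (a).

If $\max d_i/\sigma\to0$, then $\prod\chi_{d_i}(\theta/\sigma)\to e^{-\theta^2/6}$. Dominated convergence gives (b). It also gives $\mu_s\sim(s+1)6^{3/2}\pi^{-1/2}\sigma^{-3}$ uniformly for $0\le s\le p+q=o(\sigma)$. Then (c) follows from \eqref{T} and the telescoping sum
\[
\sum_{k=0}^{\min(p,q)}(k+1)(p+q+2-k)(p+q+1-2k)=\tfrac12(p+1)(p+2)(q+1)(q+2).\qedhere
\]
\end{proof}

The next lemma says that a sample which misses much of the variance must drift downwards. It uses Hoeffding's comparison \cite[Theorem~4]{Hoe}: the expectation of a convex function of a sample sum is no larger without replacement than with replacement. Let $\psi(u)=\min(u^2,|u|)$.

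\begin{lemma}\label{small}
Let $\nu$ be a law on types with mean at most $0$. Let $A'$ consist of $l$ independent samples from $\nu$, or of $l$ samples without replacement from a list with empirical law $\nu$. Then for $z\ge1$ and $k\ge0$,
\[
\PP\big(\sigma(A')\le z,\ D(A')\ge-z-2k\big)\le\exp\Big(1+\frac kz-c\,l\sum_d\nu(d)\psi(d/z)\Big),
\]
where $c$ is universal. Moreover $\E(N(A')+1)^{-j}\le j!\,(l\nu(-2))^{-j}$ for $j\ge1$.
\end{lemma}

\begin{proof}
For $u\ge-1/2$ we have $e^{u-u^2}\le1+u-c\psi(u)$. Indeed $(1+u-e^{u-u^2})/\psi(u)$ is positive, and tends to $1/2$ at $0$ and to $1$ at $\infty$. Put $u_i=d_i/4z$. Then $\E\exp\sum(u_i-u_i^2)\le\exp(-cl\sum\nu(d)\psi(d/z))$ for both kinds of sampling. On the event in question $\sum d_i^2\le z^2+2z+4k$, so $\sum(u_i-u_i^2)\ge-1-k/z$, and Markov's inequality applies. The last claim is standard for binomial variables, and extends by Hoeffding's comparison.
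\end{proof}

Now let $A$ be a complete list of length $n$ with $\sigma>0$, and let $A'$ list the first $l=tn$ types of its free walk. Since $x\mapsto\psi(\sqrt x)$ is subadditive, $\sum\psi(d_i/z)\ge\psi(\sigma/z)$. Thus
\begin{equation}\label{small2}
\PP\big(\sigma(A')\le z,\ D(A')\ge-z-2k\big)\le e^{1+(k-ct\sigma)/z}\qquad(1\le z\le\sigma).
\end{equation}
We deduce that, for the walk started at $(0,p)$,
\begin{equation}\label{survive}
\PP(S_0,\dots,S_l\in\Z_{\ge0}^2)=\E H_p(A')\le\frac{C(p+1)^2}{t^2N\sigma}.
\end{equation}
To see this, let $\rho_k=1+\sigma(A')+|D(A')+2k|$. Lemma~\ref{local}(a) gives $\PP(Y_l-Y_0=-k\mid A')\le C/\rho_k$. If $ct\sigma\ge2p$, then \eqref{small2} gives $\E\rho_k^{-2}\le C(t\sigma)^{-2}$ for $k\le p$, and \eqref{survive} follows from Lemmas~\ref{stay} and~\ref{small} by Cauchy--Schwarz. If $ct\sigma<2p$, it is enough to bound the sum in Lemma~\ref{stay} by $p+1$.

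\subsection{Bridges and meanders}

In the next two lemmas $A$ runs through lists, of length $m$, with $\Delta/\sigma\to0$ and $D/\sigma\to\delta\in\mathbb R$. Time is rescaled by $m$ and space by $\sigma$.

\begin{lemma}\label{free}
The pair $(D_t,W_t)$ converges to a standard Brownian bridge from $0$ to $\delta$ and an independent Brownian motion of variance $1/3$. If we condition on $W_m=w$, where $w\equiv D\bmod 2$ and $w/\sigma\to\omega$, the second process becomes a bridge from $0$ to $\omega$.
\end{lemma}

\begin{proof}
The convergence of $D_t$ is the invariance principle for exchangeable variables \cite[Theorem~24.1]{Bil}. By Chebyshev's inequality, the sums of $d^2/\sigma^2$ and of $d(d+2)/\sigma^2$ over the first $tm$ steps both tend to $t$ in probability, uniformly in $t$ by monotonicity. So Lindeberg's theorem applies to $W$, given the order of the types.

By Lemma~\ref{local}(b), the density of the conditioned walk on $[0,t]$, $t<1$, converges jointly with the walk to the density of the Brownian bridge. All these densities have mean one, so they are uniformly integrable. Tightness near time $1$ follows by reversing the order of the steps.
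\end{proof}

\begin{lemma}\label{meander}
We have $H_p(A)\sim(p+1)(p+2)\phi(\delta)/(N\sigma)$. Conditionally on staying in the quadrant, $S_m/\sigma$ converges to a law on the open quadrant that depends only on $\delta$. Under the same conditioning, the process $Y-\min Y$ of the flipped walk converges to $\mathbf e/\sqrt3$, where $\mathbf e$ is the standard one-dimensional Brownian excursion.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{stay} and~\ref{local}(b). For the others, condition also on $\alpha_2=k\le p$. Take the free walk on $A\cup\{-2\}$ conditioned to have $Y$-increment $-k-1$. By the cycle lemma, the flipped walk with an edge step appended is a cyclic shift of this walk, at a time when $Y$ is within $k=o(\sigma)$ of its minimum.

Before the shift, Lemma~\ref{free} shows that $Y$ and $\beta=X+Y/2$ converge to independent Brownian bridges ending at $0$ and $-\delta$. The first has a unique minimum. So after the shift $Y$ converges to $\mathbf e/\sqrt3$, by Vervaat's theorem \cite{Ver}, and $\beta$ still converges to an independent bridge.

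The endpoint of the original walk is $(\alpha_3,\alpha_1+p-k)$ in terms of the signature of the flipped walk. It therefore converges to $(X_1-\min X,\,X_0-\min X)$ with $X=\beta-\mathbf e/(2\sqrt3)$. Both coordinates are positive, since $\min X\le\min\beta<\min(\beta_0,\beta_1)$ almost surely.
\end{proof}

\section{Scaling limit}\label{sec:limit}

\subsection{Statement}

\begin{theorem}\label{main}
Consider a sequence of random bipolar-oriented maps, each of which is uniform given its boundary lengths and face degrees. These data may be deterministic or random. Let $S_0,\dots,S_n$ be the lattice path.
\begin{enumerate}
\item[(a)] If $\Delta/\sigma\to0$ in probability, then $\sqrt3\,S_{\lfloor nt\rfloor}/\sigma$ converges in law to $\cE$ in the uniform norm. Thus the maps converge in the peanosphere topology to the $\sqrt{4/3}$-LQG sphere decorated by $\SLE_{12}$.
\item[(b)] Conversely, suppose that for some deterministic sequence of constants $B$, the path $S_{\lfloor nt\rfloor}/B$ converges in law to a Brownian excursion in the quadrant with nondegenerate covariance. Then $\Delta/\sigma\to0$ in probability.
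\end{enumerate}
\end{theorem}

\begin{remark}
For $k$-angulations with fixed boundary lengths, the condition says only that the number of faces tends to infinity. The degree $k\ge3$ may grow at any rate.
\end{remark}

For (a) it suffices to treat deterministic data. We then work with the free walk on a complete list $A$ with $\Delta/\sigma\to0$.

\subsection{The bulk of the path}\label{sec:bulk}

As in \cite{DW}, we cut the walk into three pieces. Fix $\eps\in(0,1/2)$ and let $m=\lfloor\eps n\rfloor$. Let $A_1,A_2,A_3$ be the multisets of types of the first $m$, the next $n-2m$ and the last $m$ steps. Let $G_\eps$ be the event that $\sigma(A_i)^2/\sigma^2$ and $N(A_i)/N$ are within $\eta_n$ of $|A_i|/n$ for each $i$. Here $\eta_n\to0$ slowly enough that $\PP(G_\eps)\to1$. Let $G_{\eps,L}$ be the event that in addition $|D(A_1)|,|D(A_3)|\le L\sigma$.

We claim that the measures
\begin{equation}\label{bulk}
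\PP\big(G_{\eps,L},\ (S_{\lfloor nt\rfloor}/\sigma)_{t\in[\eps,1-\eps]}\in\cdot\ \big|\ Q\big)
\end{equation}
converge weakly to a limit that depends only on $\eps$ and $L$.

Given $A_1,A_2,A_3$, the three pieces are independent free walks. The event $Q$ requires that the first piece, started at $(0,p)$, stay in the quadrant, and that the half-turn of the third, started at $(0,q)$, do so too. These two pieces determine the required values of $S_m$ and $S_{n-m}$. The second piece must join these points within the quadrant. Since $A$ is complete, its increment of $Y-X$ is automatically correct, so only its increment of $X+Y$ is constrained.

Take any sequence of triples in $G_{\eps,L}$ for which $D(A_1)/\sigma\to\delta_1$ and $D(A_3)/\sigma\to\delta_3$. By Lemma~\ref{meander}, the first two requirements have probabilities asymptotic to $(p+1)(p+2)/(N\sigma)$ and $(q+1)(q+2)/(N\sigma)$, times functions of $(\eps,\delta_1)$ and $(\eps,\delta_3)$. The two rescaled points converge in law to independent points of the open quadrant. By Lemma~\ref{local}, $\sigma$ times the probability of joining them is bounded and converges. By Lemma~\ref{free}, the joining path converges to a Brownian bridge between interior points, for which staying in the quadrant is a continuity event.

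After division by $\PP(Q)$, given in Lemma~\ref{local}(c), all dependence on $p,q,N,\sigma$ cancels. The resulting quantities are uniformly bounded, because
\begin{equation}\label{Hbound}
H_p(A')\le\frac{C(p+1)^2}{(N(A')+1)(\sigma(A')+1)}
\end{equation}
for every list $A'$. Finally, $(D(A_1),D(A_3))/\sigma$ converges in law under $\PP$ to a pair of increments of a standard Brownian bridge. Integrating over this pair proves the claim.

To identify the limit, apply the claim to triangulations with $p=q=0$ and $\eta_n=n^{-1/4}$. There the length of a piece and its value of $D$ determine its multiset of types. So for large $n$, the event $G_{\eps,L}$ is just $\{|D(A_1)|,|D(A_3)|\le L\sigma\}$. For triangulations, $\sigma^2=2n$, and $S/\sigma$ converges to $\cE/\sqrt3$ by \cite[Theorem~5]{KMSW}. Hence the limit of \eqref{bulk} is the law of $\cE/\sqrt3$ on $[\eps,1-\eps]$, restricted to the event that its coordinates differ by at most $L$ at both ends.

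Letting $L\to\infty$, we obtain the convergence in Theorem~\ref{main}(a) on $[\eps,1-\eps]$. We also obtain
\begin{equation}\label{G}
\lim_{L\to\infty}\lim\PP(G_{\eps,L}\mid Q)=1,\qquad\text{and so}\qquad\PP(G_\eps\mid Q)\to1.
\end{equation}

We record two consequences of \eqref{Hbound}, \eqref{G} and Lemma~\ref{local}. If an event $F$ is determined by the first $\lfloor n/3\rfloor$ steps, then
\begin{equation}\label{dom1}
\PP(F\mid Q)\le\frac{CN\sigma}{(p+1)^2}\,\PP\big(F,\ S_0,\dots,S_{\lfloor n/3\rfloor}\in\Z_{\ge0}^2\big)+o(1).
\end{equation}
If $F$ is determined by the steps between times $2\eps n$ and $(1-2\eps)n$, then
\begin{equation}\label{dom2}
\PP(F\mid Q)\le C_\eps\PP(F)+o(1).
\end{equation}
For \eqref{dom1}, work on $G_{1/3}$. The last piece contributes a factor $C(q+1)^2/(N\sigma)$, and the middle piece a factor $C/\sigma$. For \eqref{dom2}, work on $G_\eps\cap G_{2\eps}$. Apply \eqref{Hbound} to the first and last $m$ steps, and take the factor $C_\eps/\sigma$ from the steps between $\eps n$ and $2\eps n$.

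\subsection{The ends of the path}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Steps of type $0$ do not move the walk, and they occupy uniformly random positions. The number of other steps tends to infinity, so deleting them is a time change that tends to the identity. We may therefore assume that there are none. Then $n\le3N\le C\sigma^2$.

By the half-turn symmetry, it remains to show that $\max_{t\le m}|S_t|/\sigma$ is small in probability given $Q$, where $m=\lfloor\eps n\rfloor$ and $\eps$ is small. Consider intervals $(s,s+l]\subset(1,m]$ in which $l$ is a power of $2$ dividing $s$. Call such an interval \emph{bad} if $Y_s-Y_{s+l}$ or $X_{s+l}-X_s$ exceeds
\[
\sigma(l/n)^{1/4}+(l/n)(q+Y_s).
\]

Condition on the first $s$ steps, and suppose that they stay in the quadrant. The remaining types have average $(X_s-Y_s-q)/(n-s)\ge-2(q+Y_s)/n$. Let $\xi$ be the next increment of $Y$, or of $-X$. Then $\xi\ge-1$, $\E\xi\ge-(q+Y_s)/n$, and $\E(\xi+1)^2\le C\sigma^2/n$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
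\[
\E e^{-\theta\xi}\le\exp\big(\theta(q+Y_s)/n+C\theta^2\sigma^2/n\big)\qquad(\theta\ge0).
\]
By Hoeffding's comparison and Chernoff's bound, the interval is bad with conditional probability at most $2e^{-c\sqrt{n/l}}$.

There are at most $n/l$ intervals of length $l$, and each has $s\ge l$. So \eqref{survive} and \eqref{dom1} give
\[
\PP(\text{some interval is bad}\mid Q)\le C\sum_{l=2^j\le\eps n}(n/l)^3e^{-c\sqrt{n/l}}+o(1).
\]
The sum tends to $0$ with $\eps$, uniformly in $n$.

Suppose that no interval is bad, and let $Y^*=\max_{t\le m}Y_t$. Every subinterval of $(1,m]$ is a disjoint union of our intervals, with at most two of each length. Therefore, for $1\le t\le m$,
\[
\max(Y_t-Y_m,\ X_t-1)\le C\eps^{1/4}\sigma+\eps(q+Y^*).
\]
It follows that $\max_{t\le m}|S_t|\le C(1+p+q+Y_m+\eps^{1/4}\sigma)$. By Section~\ref{sec:bulk}, $\sqrt3\,Y_m/\sigma$ converges to a coordinate of $\cE(\eps)$, which tends to $0$ with $\eps$.
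\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The limit is continuous and vanishes at both ends, so $\Delta/B\to0$ in probability. It is not constant, so $n\to\infty$. It remains to show that $\limsup\PP(\sigma\le\eta B)\to0$ as $\eta\to0$.

Condition on everything except the order of the steps between times $n/3$ and $2n/3$. This order is uniform subject to the path staying in the quadrant. For an unconstrained uniform order, the maximal distance between the path and the linear interpolation of its endpoints has second moment at most $C\sum d_i^2=C(\sigma^2+2p+2q)$, by Doob's inequality.

Suppose that $\sigma,\Delta\le\eta B$, and that both endpoints are at distance at least $\sqrt\eta\,B$ from the axes. With probability $1-O(\eta)$, the unconstrained path stays within $\sqrt\eta\,B$ of the interpolation, and hence in the quadrant. So the constrained path also stays this close with probability $1-O(\eta)$.

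For the limiting excursion, the probability of being within $\sqrt\eta$ of an axis at time $1/3$ or $2/3$ tends to $0$ with $\eta$. So does the probability of being within $\sqrt\eta$ of a linear function on $[1/3,2/3]$. This proves the claim.
\end{proof}

\section{Weighted maps}\label{sec:weights}

\subsection{Statement}

Fix $p,q$ and arbitrary weights $a_2,a_3,\ldots\ge0$, with $a_k>0$ for some $k\ge3$. A map has weight $\prod_fa_{\deg f}$, the product being over inner faces. Let $\cZ_n$ be the total weight of the maps with $n+1$ edges. We call $n$ \emph{admissible} if $\cZ_n>0$. We assume that admissible $n$ exist, and take all limits along them. Constants in this section may depend on $p$, $q$ and the weights.

\begin{theorem}\label{weights}
Choose a map with $n+1$ edges with probability proportional to its weight. The following are equivalent.
\begin{enumerate}
\item[(i)] For some constants $B_n$, the path $S_{\lfloor nt\rfloor}/B_n$ converges in law to a Brownian excursion in the quadrant with nondegenerate covariance.
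\item[(ii)] $\Delta/\sigma\to0$ in probability.
\item[(iii)] Some $\lambda>0$ satisfies \eqref{crit}, and $x\mapsto\sum_{k\le x}k^3a_k\lambda^k$ is slowly varying at infinity.
\end{enumerate}
In this case $\sqrt3\,S_{\lfloor nt\rfloor}/B_n$ converges to $\cE$, where $B_n\to\infty$ is chosen so that
\begin{equation}\label{Bn}
\frac{B_n^2}{n}\sim\frac{\sum_{k\le B_n}k(k-1)(k-2)a_k\lambda^k}{1+\sum_k(k-1)a_k\lambda^k}.
\end{equation}
In particular, (i) holds with $B_n=\sqrt n$ if and only if \eqref{crit} has a solution with $\sum k^3a_k\lambda^k<\infty$.
\end{theorem}

\begin{remark}
Suppose that \eqref{crit} holds and $a_k\lambda^k\sim Ck^{-\alpha}$, so that $\alpha>3$. The theorem of \cite{KMSW} applies for $\alpha>5$. By Theorem~\ref{weights}, the limit is $\cE$ exactly when $\alpha\ge4$, and at $\alpha=4$ the scale is $\sqrt{n\log n}$. The equivalence of (ii) and (iii) is a conditioned analogue of a classical fact about independent variables \cite{OB}.
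\end{remark}

Let $w(-2)=1$ and $w(d)=(d+1)a_{d+2}$ for $d\ge0$, and extend $w$ multiplicatively to lists. The types of the random map, listed in uniformly random order, have the law
\[
\PP_n(x)=w(x)T(x)/\cZ_n
\]
on complete lists $x$ of length $n$. By Lemma~\ref{local}(c), we can fix $\eps_0>0$ such that complete lists with $\Delta\le\eps_0\sigma$ and $\sigma>0$, which we call \emph{tame}, satisfy
\begin{equation}\label{tame}
cN^{-2}\sigma^{-3}\le T\le CN^{-2}\sigma^{-3}.
\end{equation}
When \eqref{crit} holds, the law $\nu(d)\propto w(d)\lambda^{d+2}$ is centered. Then $\PP_n$ is the law of $n$ independent samples from $\nu$, conditioned to be complete and tilted by $T$. We write $V(K)=\sum_{d\le K}d^2\nu(d)$. The second condition in (iii) says that $V$ is slowly varying.

The implication (i)$\Rightarrow$(ii) is Theorem~\ref{main}(b). We prove the other two in turn.

\subsection{Sufficiency}

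Assume (iii). Then $\nu$ is in the domain of attraction of the normal law, and \eqref{Bn} says that $nV(B_n)\sim B_n^2$. For $n$ independent samples, $\sigma/B_n\to1$ and $\Delta/B_n\to0$ in probability. Gnedenko's local limit theorem \cite[Theorem~4.2.1]{IL} gives $\sup_j\PP(D_n=j)\le C/B_n$, and $\PP(D_n=-p-q)\ge c/B_n$ for large admissible $n$.

Except with exponentially small probability, $N\ge cn$. In that case, \eqref{T} and \eqref{fourier} give
\[
T\le Cn^{-2}\int_0^{\pi/2}\theta^2\prod_{i\in I}|\chi_{d_i}(\theta)|\,d\theta
\]
for any set $I$ of indices. By \eqref{chi}, $\E|\chi_d(\theta)|\le\exp(-c\theta^2V(4/\theta))$. By slow variation, $n\theta^2V(4/\theta)\ge c\theta B_n$ for $1/B_n\le\theta\le\pi/2$. So if $|I|\ge n/4$, the integral has expectation at most $CB_n^{-3}$.

Split the samples into thirds, and fix a small $\eta>0$. Call a third \emph{atypical} if it has a type larger than $\eta B_n$, or if its $\sigma^2/B_n^2$ differs from $1/3$ by more than $\eta$. This has probability $o(1)$. Use a second third as $I$, and apply the local limit bound to the remaining one. This gives
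\[
\E[T;\ D_n=-p-q,\ \text{some third is atypical}]=o(n^{-2}B_n^{-4}).
\]
In the same way, $\PP(D_n=-p-q,\text{ some third is atypical})=o(1/B_n)$. Hence \eqref{tame} gives $\E[T;D_n=-p-q]\ge cn^{-2}B_n^{-4}$. So $\sigma/B_n\to1$ and $\Delta/B_n\to0$ under $\PP_n$ as well. Theorem~\ref{main}(a) now gives (i), with the normalization \eqref{Bn}.

\subsection{Necessity}

Assume (ii). At first we have no law $\nu$, and lacunary weights may rule out a local limit theorem. We therefore compare $\PP_n$ for different, randomly chosen, values of $n$.

We will twice use the following observation. Let $x$ be a random complete list that is in uniform order given its multiset, and let $A'$ consist of its first $l$ or its last $l$ entries. Given the multiset, $D(A')$ has mean in $[-p-q,0]$ and variance at most $\sigma(x)^2+2(p+q)$. So for $z\ge1$,
\begin{equation}\label{sub}
\PP\big(|x|\ge l,\ \sigma(x)\le z\big)\le2\,\PP\big(|x|\ge l,\ \sigma(A')\le Cz,\ D(A')\ge-Cz\big).
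\end{equation}

\medskip\noindent\emph{Step 1: a median $b_n$ of $\sigma$ under $\PP_n$ satisfies $b_n\le n^{0.55}$ for large $n$.}

We first show that there is $\delta>0$ with the following property. If $\Delta/\sigma$ is small and a complete list is put in uniform order, then with probability at least $1/4$ its partial sums $D_t$ vanish at some $t\in[\delta n,n/2]$.

Let $F_j$ be the event that $D_t=j$ for some $t\in[\delta n,n/4]$. For small $\delta$, a Brownian bridge passes from positive to negative values during $[\delta,1/4]$ with high probability. The only negative type is $-2$, so Lemma~\ref{free} shows that $F_0\cup F_1$ and $F_0\cup F_{-1}$ both have probability at least $7/8$. If $\PP(F_0)<1/4$, then $\PP(F_1),\PP(F_{-1})>5/8$. Stop at the first visit to $1$ in $[\delta n,n/4]$, or at time $\lfloor n/4\rfloor$ if there is none. By exchangeability, the next $\lfloor n/4\rfloor$ entries have the same law as the first $\lfloor n/4\rfloor$. So with probability at least $1/4$, $F_1$ occurs and $F_{-1}$ occurs for the shifted list. This gives the required zero.

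Fix $\eta\in(0,1)$. We claim that for every large admissible $n$ there is an admissible $n'\in[n/2,(1-\delta)n]$ with
\begin{equation}\label{chain}
b_{n'}^2/n'\ge(1-\eta)\,b_n^2/n.
\end{equation}
Iterating \eqref{chain}, with $\eta$ small compared with $\delta$, completes Step~1.

Suppose that the claim fails for infinitely many $n$. Sample a list from $\PP_n$, and let $g$ be the first zero of $D_t$ in $[\delta n,n/2]$, if there is one. Write the list as a concatenation $yx$ with $|y|=g$. Then $x$ is complete. If $n-g$ is admissible, sample $\tilde x$ from $\PP_{n-g}$, independently given $g$. The triple has probability
\[
P(y,x,\tilde x)=w(y)w(x)w(\tilde x)\,T(yx)T(\tilde x)/(\cZ_n\cZ_{n-g}).
\]
By (ii) and the proof of Lemma~\ref{free}, with probability $1-o(1)$ every initial segment of the list, of length $tn$, carries a fraction $t+o(1)$ of $\sigma^2$. In that case $x$ is tame, so $n-g$ is admissible. With probability bounded below, $g$ exists, $\sigma(yx)\ge b_n$, and $\sigma(\tilde x)\le b_{n-g}$. Since \eqref{chain} fails, the event
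\[
\Omega=\Big\{x,\ \tilde x,\ yx,\ y\tilde x\text{ are tame, and }\frac{\sigma(\tilde x)^2}{n-g}\le\Big(1-\frac\eta2\Big)\frac{\sigma(y)^2}{g}\Big\}
\]
has probability bounded below. On $\Omega$, \eqref{tame} gives $T(yx)\le CT(x)$, so
\[
P(y,x,\tilde x)\le C\,P(y,\tilde x,x)\,T(\tilde x)/T(y\tilde x).
\]
Exchanging the names of $x$ and $\tilde x$, we get
\begin{equation}\label{swap}
c\le\E_n\Big[\Big(\frac{\sigma(yx)}{\sigma(x)}\Big)^3\Big(\frac{N(yx)}{N(x)}\Big)^2;\ x\text{ is tame},\ \frac{\sigma(x)^2}{n-g}\le\Big(1-\frac\eta2\Big)\frac{\sigma(y)^2}{g}\Big].
\end{equation}
The event in \eqref{swap} has probability $o(1)$, by the statement about initial segments.

Now condition on the multiset of $yx$, and let $A'$ be its last $\lfloor n/2\rfloor$ entries, which belong to $x$. By \eqref{sub} and \eqref{small2}, the probability that $g$ exists and $\sigma(x)\le z$ is at most $Ce^{-c\sigma(yx)/z}$. Together with the last claim of Lemma~\ref{small}, this shows that both ratios in \eqref{swap} have bounded moments of all orders when $x$ is tame. So the right side of \eqref{swap} tends to $0$, a contradiction.

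\medskip\noindent\emph{Step 2: equation \eqref{crit} has a solution, and $V(K)\le C\sqrt K$.}

Let $\gamma(K)$ be the maximum of $1$ and of $w(d)^{1/(d+2)}$ over $0\le d\le K$. There are at most $8^n$ complete lists of length $n$, and each has $\sum(d_i+2)\le2n$. So Step~1 gives $\cZ_n\le2\cdot8^n\gamma(n^{0.55})^{2n}$.

On the other hand, any path can be preceded by the loop consisting of $(0,k-2)$, then $k-2$ edge steps, then $(2-k,0)$. So $\cZ_{n_0+k}\ge a_k^2\cZ_{n_0}$ for a fixed admissible $n_0$. Comparing the two bounds gives $\gamma(K)\le C\gamma(K^{0.6})^{1.1}$, and iterating gives $\gamma(K)=K^{o(1)}$.

For large $K$, define $\lambda_K$ by $\sum_{0\le d\le K}d\,w(d)\lambda_K^{d+2}=2$. It is nonincreasing in $K$, and it is at least $1/(2\gamma(K))$. Let $\nu_K(d)\propto w(d)\lambda_K^{d+2}$ for $d\le K$. This law is centered, and its normalizing constant lies between $1$ and $C$. Any fixed type of positive weight has $\nu_K$-probability $K^{-o(1)}$.

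We claim that $\nu_K$ has variance at most $\sqrt K$ for all large $K$. Suppose not, and consider the walk $D_t$ with independent $\nu_K$-steps. Let $l=\lceil K^{1.6}\rceil$. The variance at time $l$ is at least $K^{2.1}$, while the steps are at most $K$. By Lindeberg's theorem, with probability bounded below the walk passes from above $0$ to below $-p-q$ during $[l,2l]$.

It then visits $-p-q$ or $-p-q+1$. The latter is possible only if some odd type has positive weight, since otherwise $p+q$ is even. Fix such a type $r$. One step of type $r$ and $(r+1)/2$ edge steps lead from $-p-q+1$ to $-p-q$. Also, by Chernoff's bound, the first $l$ steps have $\sigma^2\ge K^{2.1}/2$ except with probability $e^{-cK^{0.1}}$.

So for some $n\in[l,3l]$, the first $n$ steps form a tame list with probability at least $K^{-C}$. On such a list $T\ge K^{-C}$, since $N\le n$ and $\sigma\le2n$. On lists with types at most $K$, the law $\PP_n$ is proportional to $T\nu_K^{\otimes n}$. Therefore $\PP_n(\sigma\le K)\le K^Ce^{-cK^{0.1}}$. This contradicts Step~1, as $n^{0.55}\le K$.

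The claim says that $\sum_{d\le J}d^2w(d)\lambda_K^{d+2}\le C\sqrt J$ for large $J\le K$, because $\lambda_K\le\lambda_J$. Summing over dyadic ranges,
\[
\sum_{J<d\le K}d\,w(d)\lambda_K^{d+2}\le C/\sqrt J.
\]
Let $K\to\infty$ and then $J\to\infty$. The limit $\lambda=\lim\lambda_K$ satisfies $\sum_{d\ge0}d\,w(d)\lambda^{d+2}=2$. This is \eqref{crit}, and it forces $\lambda>0$. The bound on $V$ passes to the limit as well.

\medskip\noindent\emph{Step 3: $V$ is slowly varying.}

Let $K$ range over powers of $2$. Call $K$ a \emph{peak} if $V(K')/K'^{3/4}\le V(K)/K^{3/4}$ for all powers of two $K'\ge K$. By Step~2 there are infinitely many peaks. It suffices to show that $V(K/2)/V(K)\to1$ along peaks. Indeed, $K/2$ is then a peak whenever $K$ is a large peak, so all large $K$ are peaks, and $V$ is monotone.

Suppose instead that $V(K)-V(K/2)\ge\eta V(K)$ for infinitely many peaks $K$, and let $l=\lceil K^2/V(K)\rceil$. Summing over dyadic ranges and using the peak property, we get
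\[
\frac cl\le\nu\big((K/2,K]\big)\le\nu\big((K/2,\infty)\big)\le\frac Cl,\qquad
\frac{cK}l\le\sum_{d>K/2}d\,\nu(d)\le\frac{CK}l.
\]

Fix integers $L$ and $L'$, and run the walk $D_t$ with independent $\nu$-steps for time $2L'l$. With probability bounded below, exactly $L$ steps exceed $K/2$, and these are all at most $K$ and occur before time $l$. Given this, the other steps are independent, with variance at most $CK^2/l$ and mean between $-CK/l$ and $-cK/l$.

Choose $L\ge4/\eps_0^2$ large, and then $L'$ large. By Chebyshev's inequality, $D_l>0$ and $D_{L'l}<-p-q$ with conditional probability at least $1/2$. The parity correction of Step~2 now costs only a constant factor.

Let $g$ be the last time up to $2L'l$ at which $D_t=-p-q$, and let $x$ list the first $g$ steps. Using also Markov's inequality for $\sigma^2$, we have shown that with probability bounded below
\[
g\ge l,\qquad K/2<\Delta(x)\le K,\qquad\sqrt L\,K/2\le\sigma(x)\le CK.
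\]
On this event $x$ is tame. So for some $c'>0$,
\begin{equation}\label{lower}
\E\big[T(x);\ g\ge l,\ \Delta(x)\ge c'\sigma(x)\big]\ge c\,l^{-2}K^{-3}.
\end{equation}

Given $g=n$, the list $x$ consists of $n$ independent samples conditioned to be complete. Its law tilted by $T$ is $\PP_n$. By (ii), the left side of \eqref{lower} is therefore $o(1)$ times $\E[T(x);\ g\ge l,\ x\text{ is tame}]$.

By \eqref{sub} and Lemma~\ref{small}, $\PP(g\ge l,\ \sigma(x)\le z)\le Ce^{-cK/z}$, because $l\,\nu((K/2,K])\ge c$. With \eqref{tame}, the last claim of Lemma~\ref{small} and Cauchy--Schwarz, this gives
\[
\E[T(x);\ g\ge l,\ x\text{ is tame}]\le Cl^{-2}K^{-3}.
\]
This contradicts \eqref{lower}, and proves (iii).

Finally, the normalization in (i) is unique up to asymptotically constant factors. The one in \eqref{Bn} has order $\sqrt n$ exactly when $V$ is bounded. This completes the proof of Theorem~\ref{weights}.\qed

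\section{The four trees}\label{sec:four}

\subsection{Statement}

Let $S'$ be the lattice path of the east--west reflection of the map. It records the heights in the SW and NE trees.

Write $\cE=(\mathcal X,\mathcal Y)$. For $u\in(0,1)$, let $Z^u$ be the strong solution on $[u,1)$ of
\begin{equation}\label{sde}
dZ=\one_{\{Z>0\}}\,d\mathcal Y-\one_{\{Z\le0\}}\,d\mathcal X,\qquad Z_u=0.
\end{equation}
When this equation is driven by a correlated Brownian motion, it has pathwise uniqueness \cite{Pro}, so its solution is a measurable function of the increments of the driving path. The same function defines $Z^u$, by absolute continuity away from times $0$ and $1$ \cite[Theorem~4.6]{BM}.

Let $\Lambda^u$ be the total local time of $Z^u$ at $0$, normalized as an occupation density. Let $\widehat\Lambda^u$ be the same functional of $t\mapsto(\mathcal Y(1-t),\mathcal X(1-t))$. Put
\[
\tau(u)=\operatorname{Leb}\{v<u:Z^v_u<0\}+\operatorname{Leb}\{v>u:Z^u_v\ge0\}.
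\]

\begin{theorem}\label{four}
Under the hypothesis of Theorem~\ref{main}(a), and in particular for all weights satisfying Theorem~\ref{weights}(iii), the pair $\frac{\sqrt3}{\sigma}(S_{\lfloor nt\rfloor},S'_{\lfloor nt\rfloor})$ converges in law to $(\cE,\cE')$. Here $\cE'$ is the measurable function of $\cE$ determined by continuity and by
\begin{equation}\label{Eprime}
\cE'(\tau(u))=\tfrac12\big(\widehat\Lambda^{1-u},\Lambda^u\big)\qquad\text{for almost every }u.
\end{equation}
\end{theorem}

The strategy is that of Borga and Maazoun \cite{BM}. They introduced the process $Z$ below, observed that it is a random walk in the uniform model, and recovered the second path from a sample of edges. We extend this to arbitrary degrees and to heights in the primal NE tree.

\subsection{Following a NE path}

The \emph{frontier} at time $t$ is the directed path from pole to pole formed by $e_t$, the SE branch below it and the NW branch above it. Number its vertices northwards, with the top of $e_t$ at $0$. An edge step keeps the frontier and lowers all numbers by one. A step $(-i,j)$ replaces the west side of a face, numbered $-i-1,\dots,0$, by its east side, which gets the numbers $-1,\dots,j$.

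Fix $s$. For $t\ge s$, let $v_t$ be the lowest frontier vertex that can be reached from the top of $e_s$ by a directed path, and let $Z_t$ be its number. Then $Z_s=0$, and an edge step lowers $Z$ by one. A step $(-i,j)$ gives
\begin{equation}\label{Z}
Z_{t+1}=\begin{cases}Z_t+j&\text{if }Z_t\ge0,\\ j&\text{if }-i\le Z_t<0,\\ Z_t+i&\text{if }Z_t<-i.\end{cases}
\end{equation}
The vertex $v_t$ moves only in the middle case, when it climbs the west side of the face along $|Z_t|$ east-most outgoing edges. So $v_t$ lies on the NE branch from the top of $e_s$, at distance
\[
\ell_t=\sum_{s\le k<t}|Z_k|\,\one_{\{Z_k<0\le Z_{k+1}\}}.
\]
Let $Y'(e)$ be the NE-height of the top of $e$. The NE branch from $v_t$ follows at most $X_t+1$ frontier edges before it ends or uses an edge of index larger than $t$. Hence
\begin{equation}\label{rest}
0\le Y'(e_s)-\ell_t\le X_t+2+\max_{k\ge t}Y'(e_k).
\end{equation}

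The edges that precede $e_t$ in both the original and the reflected order are those lying weakly between its SW and SE branches. These are the edges from which $e_t$ can be reached. So for $s<t$,
\begin{equation}\label{order}
e_s\text{ precedes }e_t\text{ in the reflected order}\iff Z_t<0.
\end{equation}

\begin{lemma}\label{flow}
Let $0<u<u'<1$ and $s=\lfloor un\rfloor$, and suppose that $\Delta/\sigma\to0$. Given $Q$, the pair $\frac{\sqrt3}\sigma(Z,\ell)$ converges on $[u,u']$, jointly with $\frac{\sqrt3}\sigma S$, to $Z^u$ and half its local time process at $0$.
\end{lemma}

\begin{proof}
We first consider the unconditioned free walk. For a step of type $d\ge0$, the increment of $Z$ is uniform on $\{0,\dots,d\}$, whatever the past. Indeed, if $Z_t=-k<0$, the increment is $i$ for $i<k$ and $d-i+k$ for $i\ge k$, which is a permutation of $\{0,\dots,d\}$. So $\widetilde W_t=2Z_t-(D_t-D_s)$ has the same law as $W_t-W_s$, given the order of the types.

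By Lemma~\ref{free}, $(D,W,\widetilde W)/\sigma$ is tight, and we pass to a convergent subsequence. The limit of $Z$ is continuous and is almost surely nonzero at each fixed time after $u$. Recall also that the measure putting mass $d_k^2/\sigma^2$ at $k/n$ has bounded total mass, and converges in probability to Lebesgue measure.

\smallskip\emph{The limit of $Z$.} Let $\sgn0=1$. By \eqref{Z}, the next increment of $W$ after time $k$ is $\sgn(Z_k)$ times that of $\widetilde W$, unless $|Z_k|\le\Delta$. Given the types, both are martingale differences. Thus
\[
W_t-W_s-\sum_{s\le k<t}\sgn(Z_k)(\widetilde W_{k+1}-\widetilde W_k)
\]
has second moment at most $4\,\E\sum_kd_{k+1}^2\one_{\{|Z_k|\le\Delta\}}=o(\sigma^2)$.

Now replace $\sgn(Z_k)$ by its value at the preceding point of a fixed grid in rescaled time. The error has second moment at most the expected sum of $d_{k+1}^2$ over the times when the two signs differ. Divided by $\sigma^2$, this tends to $0$ as $n\to\infty$ and then the mesh tends to $0$.

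So in the limit $dW=\sgn(Z)\,d\widetilde W$, that is, $2\,dZ=dD+\sgn(Z)\,dW$. This is \eqref{sde}. On $[u,u']$ the increments of the bridge $D$ have a law equivalent to that of Brownian increments. Pathwise uniqueness therefore shows that $Z$ is the strong solution.

\smallskip\emph{The limit of $\ell$.} Let $\zeta_k=Z_k-Z_{k-1}$. Since $\zeta_k\ge-1$, checking the four sign patterns gives
\[
\ell_t=-\max(-Z_t,0)-\sum_{s<k\le t}\one_{\{Z_k<0\}}\zeta_k.
\]
Replace $\one_{\{Z_k<0\}}$ by its value at the following grid point, and let $\theta_k$ be the difference of the two indicators. The $\zeta_k$ are exchangeable. So $\zeta_k-Z_k/(k-s)$ has conditional mean zero given the multiset $\{\zeta_{s+1},\dots,\zeta_k\}$ and all later increments, and these data determine $\theta_k$. The expected absolute error is therefore at most
\[
\Big(\E\sum_k\theta_k^2d_k^2\Big)^{1/2}+\sum_k\frac{\PP(\theta_k\ne0)^{1/2}(\E Z_k^2)^{1/2}}{k-s}.
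\]
As $\E Z_k^2\le C\sigma^2(k-s)/n$, this divided by $\sigma$ tends to $0$ in the same double limit.

For standard Brownian motion with local time $\Lambda_t$, the right-endpoint Riemann sums of $\int\one_{\{Z<0\}}dZ$ converge to the It\^o integral minus $\Lambda_t$ \cite{FPS}. By Tanaka's formula, the rescaled $\ell_t$ converges to $\Lambda_t/2$. The convergence is uniform in $t$ by monotonicity.

\smallskip\emph{Conditioning.} We have shown that $(Z,\ell)$ converges jointly with $S$ to a measurable function of the increments on $[u,u']$. Approximate this function in probability by a continuous one. Then $(Z,\ell)$ is close in probability to that continuous function of the discrete increments. By \eqref{dom2} this remains true given $Q$, and Theorem~\ref{main}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
We may take the degrees to be deterministic. By Theorem~\ref{main}(a) for the reflected map, the rescaled $S'$ converges in law to a copy of $\cE$. So the pair is tight.

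We first bound the right side of \eqref{rest} at $t=n-m$, where $m=\lfloor\eps n\rfloor$ and $\eps\le1/3$. The last $m$ steps encode a marked map that contains the NE branches from $e_{n-m},\dots,e_n$. Its reflection is encoded by the flip of the half-turn of these steps. Thus $\max_{k\ge n-m}Y'(e_k)$ equals $\max Y-\min Y$ for that flipped walk. Use the decomposition of Section~\ref{sec:bulk}, in which each end piece contributes a factor $C\eps^{-3/2}$ by \eqref{Hbound}. Lemma~\ref{meander} and \eqref{G} give
\[
\limsup\PP\Big(\max_{k\ge n-m}Y'(e_k)>\eta\sigma\ \Big|\ Q\Big)\le C\eps^{-3}\,\PP\big(\sqrt{\eps/3}\,\max\mathbf e\ge\eta\big).
\]
This tends to $0$ with $\eps$, since $\max\mathbf e$ has Gaussian tails. Also $X_{n-m}/\sigma$ is small in probability when $\eps$ is small.

By \eqref{rest} and Lemma~\ref{flow}, $\sqrt3\,Y'(e_{\lfloor un\rfloor})/\sigma$ therefore converges to $\Lambda^u/2$, jointly with $S$. By the half-turn, the rescaled SW-height of the same edge converges to $\widehat\Lambda^{1-u}/2$.

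Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and consider the edges $e_{\lfloor nU_i\rfloor}$. By \eqref{order} and Lemma~\ref{flow}, their relative positions in the reflected order converge, and are given in the limit by the signs of the $Z^{U_i}_{U_j}$. The normalized reflected rank of edge $i$ differs by $O(J^{-1/2})+o(1)$ in $L^2$ from the proportion of the first $J$ sampled edges that precede it. So this rank converges to $\tau(U_i)$.

Hence every subsequential limit $(\cE,\cE')$ satisfies \eqref{Eprime} at each $U_i$. The limiting ranks $\tau(U_i)$ are independent and uniform, and so they are dense. Thus \eqref{Eprime} determines $\cE'$ from $\cE$.
\end{proof}

\section{Open questions}

We have not identified the limit when $\Delta/\sigma$ does not tend to $0$. For critical weights in a stable domain of attraction, it should be an excursion in the quadrant of the L\'evy process of \cite{KM}. Theorem~\ref{count} gives the exact law of the face degrees in that regime too. It is also natural to ask whether the condition $\Delta/\sigma\to0$ suffices for convergence under a discrete conformal embedding, of the kind recently proved for tree-weighted maps in \cite{HY}.

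\end{document}
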